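\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}

\begin{document}

\title{A sharp bound on orbital precession and the test of black hole versus naked singularity at the galactic center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The precession of stars around Sgr A* has been proposed as a way to tell a black hole from a naked singularity. These stars have very eccentric orbits, whereas the exact model-independent results on precession apply to nearly circular ones. We prove that in any static, spherically symmetric spacetime obeying the strong energy condition, a bound orbit of any eccentricity advances no more than the Schwarzschild orbit with the same turning radii and enclosed mass, with equality only in vacuum. No weak-field approximation and no assumption about the center is made. For non-negative radial pressure, the mass can be read off from the orbit itself, and we bound the loss of precession from below by the matter that the star crosses. For the JMN-1 naked singularity, the sign of the precession of an interior orbit changes at a unique compactness, which rises from $1/3$ to $(11-\sqrt{13})/18$ with eccentricity. With its observed speed, the S2 star would precess backwards in every JMN-1 spacetime whose boundary lies $2\%$ or more beyond its periapsis.
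\end{abstract}

\section{Introduction}

Observations of the galactic center now resolve relativistic effects in the motion of individual stars. The GRAVITY collaboration has detected the gravitational redshift of the S2 star \cite{G18} and the forward precession of its orbit \cite{G20,G24}. It has also found a star, S301, which comes ten times closer to Sgr A* \cite{S301}. On still smaller scales, the Event Horizon Telescope has imaged the shadow of the central object \cite{EHT}.

A shadow does not establish that there is an event horizon. The naked singularity of Joshi, Malafarina and Narayan (JMN-1) \cite{JMN}, an equilibrium end state of gravitational collapse, casts the same shadow as a Schwarzschild black hole when it is compact enough \cite{Shaikh,EHT}. It is therefore natural to ask what the stars can add.

Bambhaniya et al.\ \cite{B19} found that nearly circular orbits inside JMN-1 have a negative (backward) precession when its compactness $M_0$ is below $1/3$. Dey, Joshi, Joshi and Bambhaniya \cite{Dey} proposed this as an observational test. They fitted the positions of S2 with JMN-1 orbits having $0.35\le M_0\le0.4$, and reported a numerical change of sign at $M_0\simeq0.363$. In their analysis a negative precession would point to the naked singularity, while a positive one would leave both models standing. Recent analyses of S2 compare lists of specific metrics \cite{Nav,B26}. In Ref.~\cite{Nav}, JMN-1 is set aside by taking its boundary to lie inside the orbit.

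The closest general results are due to Harada, Igata, Saida and Takamori. They expressed the precession of a nearly circular orbit exactly in terms of the stress tensor. For weak fields and dilute matter, they showed that an advance above the vacuum value requires a violation of the strong energy condition \cite{Harada}. Their extension to eccentric orbits is perturbative and assumes a nearly uniform density, which, as they note, is not fully justified at high eccentricity. They also showed that ordinary matter around a black hole can cause negative precession, treating large eccentricities numerically \cite{Igata}. This is the relativistic form of Newtonian mass precession \cite{RE}. Series expansions for general metrics are available \cite{WJ}, and energy conditions are known to give exact bounds for circular photon orbits \cite{Hod,YL,Walia}. We know of no such bound for eccentric stellar orbits.

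Here we prove one. It holds for all eccentricities and all density profiles, in strong as well as weak fields, and only the vacuum attains it. A quantitative form of the bound then settles the case of positive precession left open in Ref.~\cite{Dey}, including orbits that cross the boundary of the JMN-1 matter.

The plan of the paper is as follows. In section~\ref{sec2}, we derive the general bounds (Results~\ref{R1}--\ref{R3}) and find the sign of the precession inside JMN-1 at every eccentricity (Result~\ref{R4}). In section~\ref{sec3}, we apply them to S2 and S301 (Result~\ref{R5}). Section~\ref{sec4} discusses what the test can and cannot decide. We set $G=c=1$, except when quoting observed values.

\section{Bound orbits and energy conditions in spherically symmetric and static spacetimes}
\label{sec2}

We write the line element as
\begin{equation}
ds^2=-f(r)\,dt^2+\frac{dr^2}{g(r)}+r^2d\Omega^2,\qquad g=1-\frac{2m(r)}{r}.
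\label{metric}
\end{equation}
In the range of radii considered, $f$ and $g$ are positive, $f$ is $C^1$ and piecewise $C^2$, and $g$ is continuous and piecewise $C^1$. The density may thus jump, as it does at the boundary of JMN-1. Let $\rho$, $P_r$ and $P_t$ be the energy density and the radial and tangential pressures, and define
\begin{equation}
\sigma=\rho+P_r+2P_t,\qquad w=\frac gf,\qquad K=\frac12 r^2\sqrt w\,f' ,
\end{equation}
where a prime is $d/dr$. Here $\sigma$ is the active mass density and $K$ is the Komar mass. The Einstein equations give
\begin{equation}
\frac{w'}{w}=-\frac{8\pi r(\rho+P_r)}{g},\qquad
K'=\frac{4\pi r^2\sigma}{\sqrt w},\qquad
w\,(f+rf')=1+8\pi r^2P_r .
\label{einstein}
\end{equation}
The last equation is equivalent to $K=(m+4\pi r^3P_r)/\sqrt w$. We will use two of the inequalities that make up the strong energy condition,
\begin{equation}
\rho+P_r\ge0,\qquad \sigma\ge0 .
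\label{SEC}
\end{equation}
From now on we work with $u=1/r$ and denote $d/du$ by a subscript. Wherever eq.~(\ref{SEC}) holds,
\begin{equation}
f_u=-\frac{2K}{\sqrt w},\qquad w_u\ge0,\qquad K_u\le0 .
\label{mono}
\end{equation}
These monotonicity properties are standard, and arguments of this type underlie the photon orbit bounds mentioned above.

A freely falling particle with energy $\gamma$ and angular momentum $h>0$ per unit rest mass obeys
\begin{equation}
h^2\left(\frac{du}{d\phi}\right)^2=w\left[\gamma^2-f\,(1+h^2u^2)\right].
\label{orbit}
\end{equation}
On a bound orbit, the right hand side has simple zeros at $u_1=1/\rmax$ and $u_2=1/\rmin$ and is positive between them. We define the eccentricity $0<e<1$, the semi-latus rectum $\ell$ and the anomaly $0\le\chi\le\pi$ by
\begin{equation}
u_1=\frac{1-e}{\ell},\qquad u_2=\frac{1+e}{\ell},\qquad u=\frac{1+e\cos\chi}{\ell}.
\end{equation}
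Put $f_i=f(u_i)$. Since $f(1+h^2u^2)\le\gamma^2=f_1(1+h^2u_1^2)$ on the orbit,
\begin{equation}
f(u)<f_1\qquad\text{for } u_1<u\le u_2 .
\label{below}
\end{equation}

In the Schwarzschild spacetime $f$ is linear in $u$, which suggests comparing a general $f$ with its chord. Let $L(u)=L_0-\lambda u$ be the linear function that equals $f$ at $u_1$ and $u_2$. By eq.~(\ref{below}), $\lambda>0$, and hence $L_0>0$. Define $D$ by
\begin{equation}
f(u)=L(u)-(u-u_1)(u_2-u)\,D(u).
\label{Ddef}
\end{equation}
The cubic $\gamma^2-L(u)(1+h^2u^2)$ vanishes at $u_1$ and $u_2$. Its remaining factor is fixed by the coefficients of $u^3$ and $u^2$:
\begin{equation}
\gamma^2-L(u)(1+h^2u^2)=h^2(u-u_1)(u_2-u)\,L(u+u_1+u_2).
\label{cubic}
\end{equation}
Eq.~(\ref{orbit}) thus becomes $(du/d\phi)^2=(u-u_1)(u_2-u)W$, and the precession per radial period is exactly
\begin{equation}
\delta\phi=2\int_0^\pi\frac{d\chi}{\sqrt W}-2\pi,\qquad
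W=w\left[L(u+u_1+u_2)+(h^{-2}+u^2)\,D(u)\right].
\label{exact}
\end{equation}
The function $W$ is unchanged by a constant rescaling of $t$.

For a Schwarzschild black hole of mass $M$, we have $w=1$, $D=0$ and $L=1-2Mu$. This gives the familiar expression
\begin{equation}
\delta\phi_S(M)=2\int_0^\pi\frac{d\chi}{\sqrt{W_M}}-2\pi,\qquad
W_M=1-2M(u+u_1+u_2)=1-\frac{2M}{\ell}(3+e\cos\chi).
\label{schw}
\end{equation}
The Schwarzschild orbit exists when $\ell>(6+2e)M$, and $\delta\phi_S$ increases with $M$. Using $(1-y)^{-1/2}-1\le y/[2(1-y)]$ with $y=1-W_M\le8M/\ell$, we also have
\begin{equation}
\delta\phi_S(M)\le\frac{6\pi M}{\ell-8M}\qquad(\ell>8M).
\label{schwbound}
\end{equation}

We now show that eq.~(\ref{SEC}), imposed between the turning points, fixes the sign of $D$. Consider the secant slope $s(u)=(f-f_1)/(u-u_1)$. As $K_u\le0$, the part of $[u_1,u_2]$ where $K>0$ is an interval starting at $u_1$. There $f_u=-2K/\sqrt w$ is non-decreasing, so $f$ is convex and $f_u\ge s$. On the remaining part, which is present if the center is repulsive, we have $f_u\ge0>s$ by eq.~(\ref{below}). Hence $s_u=(f_u-s)/(u-u_1)\ge0$ everywhere. The function $q=(u_2-u)D=-\lambda-s$ vanishes at $u_2$, and therefore
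\begin{equation}
q_u\le0,\qquad q\ge0,\qquad D\ge0 .
\label{Dpos}
\end{equation}

Next, let eq.~(\ref{SEC}) hold from $\rmin$ out to some radius $r_o\ge\rmax$, and define the enclosed mass
\begin{equation}
M_{\rm enc}=m(r_o)+4\pi r_o^3\max\{P_r(r_o),0\}.
\label{Menc}
\end{equation}
If the spacetime is asymptotically flat, with $f,g\to1$ and $r^2f'\to2M_{TOT}$, we also allow $r_o=\infty$ and $M_{\rm enc}=M_{TOT}$. Put $u_o=1/r_o$ and rescale $t$ so that $w(u_o)=1$. On $[u_o,u_2]$, eq.~(\ref{mono}) gives $w\ge1$ and $K\le K(u_o)\le M_{\rm enc}$. Since $\lambda>0$, $K$ is positive somewhere, so $M_{\rm enc}>0$. It follows that
\begin{equation}
f_u\ge-2M_{\rm enc},\qquad f(u_o)=g(u_o)\ge1-2M_{\rm enc}u_o .
\label{slope}
\end{equation}
Integrating, we find $f_1\ge1-2M_{\rm enc}u_1$ and $\lambda\le2M_{\rm enc}$, so that
\begin{equation}
L(u)\ge1-2M_{\rm enc}u\qquad\text{for all }u\ge u_1 .
\label{Lbound}
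\end{equation}
With $w\ge1$ and $D\ge0$, eq.~(\ref{exact}) gives $W\ge W_{M_{\rm enc}}$ at every point of the orbit.

Suppose that the two precession angles are equal. Then $W=W_{M_{\rm enc}}$ identically, which forces $L=1-2M_{\rm enc}u$. By eq.~(\ref{slope}), $f+2M_{\rm enc}u$ is non-decreasing and is at least $1$ at $u_o$. It now equals $1$ at $u_2$, so it equals $1$ on all of $[u_o,u_2]$. Then $K=M_{\rm enc}\sqrt w$, and $K\le M_{\rm enc}$ forces $w=1$. The metric is Schwarzschild on this range. The converse is Birkhoff's theorem, and we have proved the following.

\begin{result}\label{R1}
Let eq.~(\ref{SEC}) hold for $\rmin\le r\le r_o$, where $\rmax\le r_o\le\infty$, and let $\ell>(6+2e)M_{\rm enc}$. Then, at any eccentricity,
\begin{equation}
\delta\phi\le\delta\phi_S(M_{\rm enc}),
\end{equation}
with equality if and only if the spacetime is vacuum for $\rmin<r<r_o$.
\end{result}

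The condition on $\ell$ says only that the comparison orbit exists. Nothing is assumed inside $\rmin$, where there may be a horizon, a regular center or a naked singularity.

The mass $M_{\rm enc}$ is not measured directly, so it is useful to have a bound in terms of the orbit alone. Define $M_*=\lambda/(2L_0)$. The terms linear in $u$ in eq.~(\ref{cubic}) give
\begin{equation}
\frac1{h^2}=\frac{u_1+u_2}{2M_*}-(u_1^2+u_1u_2+u_2^2)=\frac{1}{M_*\ell}-\frac{3+e^2}{\ell^2},
\label{hM}
\end{equation}
that is,
\begin{equation}
M_*=\frac{h^2\ell}{\ell^2+(3+e^2)h^2}.
\label{Mstar}
\end{equation}
Here $h=\rmin v/\sqrt{1-v^2}$, where $v$ is the speed at periapsis measured by a static observer. Thus $M_*$ is the black hole mass that one would infer from $\rmin$, $\rmax$ and $v$. The zero of $L$ is at $u=1/(2M_*)>u_1$. Evaluating eq.~(\ref{Lbound}) there shows, with no condition on $\ell$, that
\begin{equation}
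M_*\le M_{\rm enc}.
\label{MM}
\end{equation}

Assume now that $P_r\ge0$ on the orbit, and rescale $t$ so that $L=1-2M_*u$. From $f=L-(u-u_1)q$ and eq.~(\ref{Dpos}),
\begin{equation}
f+rf'=f-uf_u=1+u_1q+u(u-u_1)q_u\le1+u_1q .
\end{equation}
The last of eqs.~(\ref{einstein}) then gives $w\ge1/(1+u_1q)$. In this normalization $w$ may be less than one, but the term $D$ in eq.~(\ref{exact}) always makes up for it. To see this, put $X=h^{-2}+u^2+uu_1+u_1^2$. Eq.~(\ref{hM}) gives $(u_2-u)W_{M_*}=2M_*X-(u+u_1)$, and hence
\begin{equation}
h^{-2}+u^2-u_1(u_2-u)W_{M_*}=(1-2M_*u_1)X=f_1X .
\end{equation}
The square bracket in eq.~(\ref{exact}) is positive on the orbit. Therefore
\begin{equation}
W\ge\frac{W_{M_*}+(h^{-2}+u^2)D}{1+u_1(u_2-u)D}
=W_{M_*}+\frac{f_1XD}{1+u_1(u_2-u)D}\ge W_{M_*}.
\label{key}
\end{equation}
If $W=W_{M_*}$ identically, then $D=0$. In that case $W=wW_{M_*}$, so $w=1$ and the metric is Schwarzschild. This proves our second result.

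\begin{result}\label{R2}
Let eq.~(\ref{SEC}) and $P_r\ge0$ hold for $\rmin\le r\le\rmax$, and let $\ell>(6+2e)M_*$. Then
\begin{equation}
\delta\phi\le\delta\phi_S(M_*),
\end{equation}
with equality if and only if the spacetime is vacuum between the turning points.
\end{result}

Both results apply to perfect fluids with $\rho,P\ge0$, to collisionless matter, to JMN-1, and to the Janis--Newman--Winicour naked singularity, for which $\rho=P_r=-P_t>0$. Result~\ref{R1} also covers the Reissner--Nordstr\"om spacetime with any charge.

The condition $P_r\ge0$ cannot be dropped from Result~\ref{R2}. The cloud of strings $f=g=1-k-2M/r$ with $0<k<1$ \cite{Letelier} has $\rho=-P_r>0$ and $P_t=0$, so it obeys the strong and dominant energy conditions. Yet it has $W=(1-k)W_{M_*}<W_{M_*}$. Nor can the dominant energy condition replace eq.~(\ref{SEC}) in Result~\ref{R1}. As $e\to0$ we have $D\to f_{uu}/2$, and eq.~(\ref{exact}) reduces to the formula of Ref.~\cite{Harada},
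\begin{equation}
W\to1-\frac{6m}{r}+4\pi r^2\left(\rho-3P_r+\frac{\sigma}{v^2}\right).
\end{equation}
For a small vacuum energy, $\rho=-P_r=-P_t>0$, the last term is negative when $v^2<1/2$, and the bound fails.

Eq.~(\ref{key}) also tells us how much precession is lost. Keep the assumptions and normalization of Result~\ref{R2}. Suppose further that $m\ge0$ on the orbit and that $\epsilon\equiv M_*/\ell<1/8$. Then $K\ge0$, so $f\ge f_2$, and also $g\le1$. Differentiating $f_u$ in eq.~(\ref{mono}) gives
\begin{equation}
f_{uu}\ge-\frac{2K_u}{\sqrt w}=8\pi r^4\sigma\,\frac fg\ge8\pi r^4\sigma f_2 .
\label{fuu}
\end{equation}
Since $L-f$ vanishes at both turning points, the Green function of $d^2/du^2$ gives $D(u)=\int_{u_1}^{u_2}\kappa(u,\bar u)f_{uu}(\bar u)\,d\bar u$, with
\begin{equation}
\kappa(u,\bar u)=\frac{\ell}{2e}\times
\begin{cases}
\dfrac{u_2-\bar u}{u_2-u}=\dfrac{\sin^2(\bar\chi/2)}{\sin^2(\chi/2)}, & \chi\ge\bar\chi,\\[3mm]
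\dfrac{\bar u-u_1}{u-u_1}=\dfrac{\cos^2(\bar\chi/2)}{\cos^2(\chi/2)}, & \chi\le\bar\chi .
\end{cases}
\end{equation}
Each ratio is at most one and integrates to $\sin\bar\chi$ over its range of $\chi$. Thus $0\le\kappa\le\ell/(2e)$ and $\int_0^\pi\kappa\,d\chi=(\ell/e)\sin\bar\chi$.

Let $d\nu$ be any part of the active mass between the turning points, meaning that $0\le d\nu\le4\pi r^2\sigma\,dr$, and let $\nu$ be its total. Eq.~(\ref{fuu}) gives $D\ge D_1\equiv2f_2\int\kappa\,d\nu$, where
\begin{equation}
D_1\le\frac{\nu\ell}{e},\qquad \int_0^\pi D_1\,d\chi=\frac{2f_2\ell}{e}\int\sin\chi\,d\nu .
\label{D1}
\end{equation}
The correction term in eq.~(\ref{key}) increases with $D$, and $X\ge h^{-2}$. So $W\ge W_{M_*}+z$, with
\begin{equation}
z=\frac{f_1h^{-2}D_1}{1+u_1(u_2-u)D_1}.
\end{equation}
As $0<W_{M_*}\le1$ and $y^{-1/2}$ is convex,
\begin{equation}
\delta\phi_S(M_*)-\delta\phi\ge2\int_0^\pi\left(1-\frac1{\sqrt{1+z}}\right)d\chi\ge\int_0^\pi\frac{z\,d\chi}{1+z}.
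\label{zint}
\end{equation}
We have $u_1(u_2-u)\le2e(1-e)/\ell^2$ and $f_1\le1$, so eq.~(\ref{hM}) gives $u_1(u_2-u)+f_1h^{-2}\le1/(M_*\ell)$. Hence
\begin{equation}
\frac{z}{1+z}=\frac{f_1h^{-2}D_1}{1+[u_1(u_2-u)+f_1h^{-2}]D_1}\ge\frac{f_1h^{-2}D_1}{1+\nu/(eM_*)} .
\end{equation}
We insert this in eq.~(\ref{zint}) and use eq.~(\ref{D1}), together with
\begin{equation}
f_1f_2\,\frac{M_*\ell}{h^2}=[1-2(1-e)\epsilon]\,[1-2(1+e)\epsilon]\,[1-(3+e^2)\epsilon]\ge1-8\epsilon .
\end{equation}
The outcome is the following bound.

\begin{result}\label{R3}
Let eq.~(\ref{SEC}), $P_r\ge0$ and $m\ge0$ hold for $\rmin\le r\le\rmax$, and let $\epsilon=M_*/\ell<1/8$. For any distribution $0\le d\nu\le4\pi r^2\sigma\,dr$ on this range, of total mass $\nu$,
\begin{equation}
\delta\phi\le\delta\phi_S(M_*)-\frac{2(1-8\epsilon)}{eM_*+\nu}\int\sin\chi\,d\nu .
\label{deficit}
\end{equation}
\end{result}

The mass $\nu$ need not be small. The coefficient $2$ cannot be increased, because in first order Newtonian perturbation theory a light shell at anomaly $\bar\chi$ shifts the periapsis by
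\[
\frac{\nu}{eM_*}\int_{\bar\chi}^{2\pi-\bar\chi}\cos\chi\,d\chi=-\frac{2\nu\sin\bar\chi}{eM_*}.
\]

We turn to the JMN-1 spacetime \cite{JMN}. For $r\le R_b$ it has
\begin{equation}
f=(1-M_0)\left(\frac{r}{R_b}\right)^{\alpha},\qquad g=1-M_0,\qquad \alpha=\frac{M_0}{1-M_0},
\end{equation}
with $0<M_0<1$. Outside $R_b$ it is Schwarzschild, with $M_{TOT}=M_0R_b/2$. The interior matter has
\begin{equation}
m=\frac{M_0r}{2},\qquad 4\pi r^2\rho=\frac{M_0}{2},\qquad P_r=0,\qquad P_t=\frac{\alpha\rho}{4}.
\label{JMNmatter}
\end{equation}
For an interior orbit, $\rmax\le R_b$, we eliminate $\gamma$ and $h$ from eq.~(\ref{orbit}) in favor of the turning points:
\begin{equation}
\left(\frac{du}{d\phi}\right)^2=(1-M_0)\,Q,\qquad
Q=(u_2^2-u_1^2)\,\frac{u^\alpha-u_1^\alpha}{u_2^\alpha-u_1^\alpha}-(u^2-u_1^2).
\end{equation}
As a function of $u^2$, $Q$ is strictly concave for $\alpha<2$ and convex otherwise. Interior bound orbits therefore require $M_0<2/3$. For these,
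\begin{equation}
2\pi+\delta\phi=\frac{\Theta(\alpha,e)}{\sqrt{1-M_0}},\qquad \Theta=2\int_{u_1}^{u_2}\frac{du}{\sqrt Q}.
\label{JMNangle}
\end{equation}
Here $\Theta$ is exactly the angle between successive periapses in the Newtonian potential $-r^{-\alpha}$, and it depends only on $\alpha$ and $e$.

If $\alpha<\tilde\alpha$, then $u^\alpha$ is a strictly concave function of $u^{\tilde\alpha}$. The fraction in $Q$ thus decreases strictly with $\alpha$, and $\Theta$ increases (this property of the Newtonian angle is also proved in Ref.~\cite{Lag}). Hence $\delta\phi$ increases strictly with $M_0$ at fixed $e$.

For the dependence on $e$, we use Castelli's theorem \cite{Castelli} (see also Ref.~\cite{Rojas}): for an attractive force proportional to $r^{-\alpha-1}$ with $-2<\alpha<1$, the apsidal angle decreases with eccentricity. For $0<\alpha<1$, the limits of $\Theta$ as $e\to0$ and $e\to1$ are $2\pi/\sqrt{2-\alpha}$ and $2\pi/(2-\alpha)$ \cite{TT}. The decrease is strict, since $\Theta$ is analytic in $e$ and not constant. So for $M_0<1/2$,
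\begin{equation}
\frac{\sqrt{1-M_0}}{2-3M_0}<1+\frac{\delta\phi}{2\pi}<\frac1{\sqrt{2-3M_0}},
\end{equation}
and the left and right sides are approached as $e\to1$ and $e\to0$. The right side equals one at $M_0=1/3$, and the left side at the smaller root of $9M_0^2-11M_0+3=0$. Finally, $f(1+h^2u^2)$ has a positive $u$-derivative at $u_2$, which means that
\begin{equation}
v^2=\frac{h^2u_2^2}{1+h^2u_2^2}>\frac\alpha2=\frac{M_0}{2(1-M_0)} .
\label{speed}
\end{equation}
Together these facts give the following classification.

\begin{result}\label{R4}
For each $0<e<1$ there is a unique $M_c(e)$ such that interior JMN-1 orbits of eccentricity $e$ have negative precession for $M_0<M_c(e)$ and positive precession for $M_c(e)<M_0<2/3$. It increases strictly with $e$, and
\begin{equation}
\lim_{e\to0}M_c=\frac13,\qquad \lim_{e\to1}M_c=\frac{11-\sqrt{13}}{18}\simeq0.411 .
\end{equation}
Every interior orbit with $\delta\phi\ge0$ passes periapsis at more than half the speed of light.
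\end{result}

The first limit is the threshold of Ref.~\cite{B19}, and the numerical value of Ref.~\cite{Dey} lies between the two limits.

\section{Orbits of the S2 and S301 stars around Sgr A*}
\label{sec3}

The S2 star has $e\simeq0.885$, $\rmin\simeq120$~au and $v\simeq7.7\times10^3$~km/s \cite{G18,G20}. Its precession, in units of the Schwarzschild value, is reported as $f_{SP}=0.918\pm0.128$. A joint fit with three other stars gives $1.135\pm0.110$ \cite{G24}. These numbers come from fitting a post-Newtonian template. As in Ref.~\cite{Harada}, we read $f_{SP}$ as $\delta\phi/\delta\phi_S$, and we make no new fit. Our conclusion about JMN-1 uses only its sign.

The JMN-1 orbits of Ref.~\cite{Dey} have $R_b=0.1$~pc and $M_0\ge0.35$, and they are interior orbits. By eq.~(\ref{speed}) they have $v>0.51c$, about twenty times the observed speed. They can follow the track of S2 on the sky, but not its motion along that track. Result~\ref{R4} shows that no other interior orbit with positive precession avoids this problem.

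This leaves the orbits that cross $R_b$. Result~\ref{R3} treats these and the interior orbits together. Suppose that $R_b>\rmin$ and $\epsilon<1/8$, and put
\begin{equation}
R=\min(R_b,\rmax),\qquad x=\frac{\rmin}{R}.
\end{equation}
Eq.~(\ref{MM}) with $r_o=\rmax$ gives $M_*\le m(\rmax)=M_0R/2$. By eq.~(\ref{JMNmatter}), $4\pi r^2\sigma\ge M_0/2\ge M_*/R$ for $\rmin\le r\le R$. We may therefore take $d\nu=(M_*/R)\,dr$ on this interval, so that $\nu=M_*(1-x)$. On the same interval,
\begin{equation}
\sin\chi=\frac{2\sqrt{\rmin\rmax(r-\rmin)(\rmax-r)}}{(\rmax-\rmin)\,r}
\ge\frac2R\sqrt{\frac{\rmin(r-\rmin)(R-r)}{R-\rmin}} .
\end{equation}
Here we used $r\le R$, $\rmax\ge\rmax-\rmin$ and $(\rmax-r)/(\rmax-\rmin)\ge(R-r)/(R-\rmin)$. The integral of $\sqrt{(r-\rmin)(R-r)}$ is the area $\pi(R-\rmin)^2/8$ of a half disk, so
\begin{equation}
\int\sin\chi\,d\nu\ge\frac\pi4M_*\sqrt x\,(1-x)^{3/2}.
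\end{equation}
Eqs.~(\ref{schwbound}) and (\ref{deficit}) now give
\begin{equation}
\delta\phi\le\frac{6\pi\epsilon}{1-8\epsilon}-\frac\pi2(1-8\epsilon)F(x),\qquad
F(x)=\frac{\sqrt x\,(1-x)^{3/2}}{1+e-x}.
\label{JMNbound}
\end{equation}
Neither $M_0$ nor $M_{TOT}$ appears here. The precession is negative whenever
\begin{equation}
F(x)>\frac{12\epsilon}{(1-8\epsilon)^2}.
\label{criterion}
\end{equation}

This condition is easy to check. The function $F$ decreases with $e$, and
\[
\frac{d^2\ln F}{dx^2}=-\frac1{2x^2}-\frac{3}{2(1-x)^2}+\frac1{(1+e-x)^2}<0 ,
\]
so its minimum on any interval of $x$ is at an end point. Also, eq.~(\ref{Mstar}) bounds $\epsilon$ by observed quantities,
\begin{equation}
\epsilon<\frac{h^2}{\ell^2}=\frac{v^2}{(1-v^2)(1+e)^2}.
\label{epsobs}
\end{equation}

For S2, the right side is about $1.9\times10^{-4}$. To leave room for errors, we use only $e\le0.9$ and $\epsilon\le2\times10^{-4}$. The right side of eq.~(\ref{criterion}) is then below $2.41\times10^{-3}$. If $R\ge1.02\,\rmin$, then $x\le1/1.02$, while $x\ge(1-e)/(1+e)>0.05$. At $e=0.9$ we have $F(0.05)>0.11$ and $F(1/1.02)>2.9\times10^{-3}$. The condition thus holds on the whole interval.

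\begin{result}\label{R5}
Consider a bound orbit with $e\le0.9$, $\epsilon\le2\times10^{-4}$ and $\rmax\ge1.02\,\rmin$, such as that of S2, in any JMN-1 spacetime. If $R_b\ge1.02\,\rmin$, its precession is negative.
\end{result}

The observed positive precession of S2 therefore requires
\begin{equation}
R_b<1.02\,\rmin\simeq6\times10^{-4}\ \text{pc},
\end{equation}
or about $2900$ gravitational radii of Sgr A*. For $R_b\le\rmin$ the orbit is exactly that of the black hole. No measurement of this orbit, however precise, can thus lower the bound by more than $2\%$. The bound is much weaker than the condition $R_b\le3M_{TOT}$ under which JMN-1 has a photon sphere \cite{Shaikh}, but it does not rely on imaging or on a model of the emission.

The S301 star has $e\simeq0.982$--$0.983$, $v\simeq0.083$--$0.085\,c$, and a periapsis of $136$--$142$ Schwarzschild radii \cite{S301}. By eq.~(\ref{epsobs}) we may take $e\le0.99$ and $\epsilon\le2\times10^{-3}$. The right side of eq.~(\ref{criterion}) is then below $0.025$, and $x>0.005$. At $e=0.99$ we have $F(0.005)>0.035$ and $F(1/1.12)>0.030$. So S301 has negative precession in every JMN-1 spacetime with $R_b\ge1.12\,\rmin$. Its present measurement, $f_{SP}=0.94\pm0.88$ \cite{S301}, does not yet fix the sign. A positive sign would bring the bound on $R_b$ down to about $320$ gravitational radii.

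Result~\ref{R3} also limits matter of unknown profile. For S2, $\sin\chi\ge1/2$ throughout $1.07\,\rmin\le r\le8\,\rmin$. Let $\nu$ be all the active mass in this range. Suppose that $\delta\phi\ge\delta\phi_S(M_*)/2$, a level more than three standard deviations below the value measured for S2 alone. Eqs.~(\ref{schwbound}) and (\ref{deficit}) then give
\begin{equation}
\frac{\nu}{eM_*+\nu}\le\frac{3\pi\epsilon}{(1-8\epsilon)^2},\qquad\text{so that}\qquad \nu<1.71\times10^{-3}M_* .
\end{equation}
For $M_*=4.3\times10^6M_\odot$ this is about $7\times10^3M_\odot$. The multi-star fits of Ref.~\cite{G24} give a smaller number, about $1200M_\odot$ at one standard deviation, for power-law and Plummer profiles. The present limit holds for every spherical profile allowed in Result~\ref{R3}, including matter with relativistic pressures.

\section{Conclusion}
\label{sec4}

Among static, spherically symmetric spacetimes obeying the strong energy condition, the vacuum gives the largest precession for given turning radii and enclosed mass. This holds at every eccentricity for which the Schwarzschild orbit exists. When the radial pressure is non-negative, the comparison needs only the turning radii and the periapsis speed of one star. An advance below $\delta\phi_S(M_*)$ then reveals matter between the turning points and bounds its amount through eq.~(\ref{deficit}). An equal advance implies vacuum there, and a larger one rules out this whole class of spacetimes.

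For JMN-1, this makes the test of Ref.~\cite{Dey} informative for either sign. The observed positive precession of S2 excludes every such spacetime whose matter reaches $2\%$ or more beyond the periapsis of the star, including all those fitted in that work.

The test locates the matter that supports the singularity, and it cannot detect a horizon directly. For any $r_0<\min(\rmin,R_b)$, the region $r<r_0$ of JMN-1 can be replaced by a Schwarzschild black hole of mass $M_0r_0/2$. Since $m$ is continuous and $P_r=0$, no surface layer is needed, and the orbit is unchanged. The resulting spacetime is of the isothermal type studied in Ref.~\cite{Igata}. A JMN-1 object lying inside all observed periapses has to be tested by other means.

Our bounds assume the Einstein equations, spherical symmetry and a static metric. The spin of Sgr A* can change the advance of S301 by up to about $0.11^\circ$ out of $2^\circ$ \cite{S301}, so precision tests with this star will need an extension to rotating spacetimes. That problem remains open.

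\begin{thebibliography}{99}
\bibitem{G18} GRAVITY Collaboration, Astron.\ Astrophys.\ \textbf{615}, L15 (2018).
\bibitem{G20} GRAVITY Collaboration, Astron.\ Astrophys.\ \textbf{636}, L5 (2020).
\bibitem{G24} GRAVITY Collaboration, Astron.\ Astrophys.\ \textbf{692}, A242 (2024), arXiv:2409.12261.
\bibitem{S301} K.~Abd El Dayem et al., \emph{Discovery of a star sensitive to the spin of Sgr A*}, arXiv:2607.12664.
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys.\ J.\ Lett.\ \textbf{930}, L12 and L17 (2022).
\bibitem{JMN} P.~S.~Joshi, D.~Malafarina and R.~Narayan, Class.\ Quantum Grav.\ \textbf{28}, 235018 (2011).
\bibitem{Shaikh} R.~Shaikh, P.~Kocherlakota, R.~Narayan and P.~S.~Joshi, Mon.\ Not.\ R.\ Astron.\ Soc.\ \textbf{482}, 52 (2019).
\bibitem{B19} P.~Bambhaniya, A.~B.~Joshi, D.~Dey and P.~S.~Joshi, \emph{Timelike geodesics in naked singularity and black hole spacetimes}, arXiv:1908.07171.
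\bibitem{Dey} D.~Dey, P.~S.~Joshi, A.~Joshi and P.~Bambhaniya, \emph{Towards an observational test of black hole versus naked singularity at the galactic center}, arXiv:2101.06001.
\bibitem{Nav} C.~Navarrete, F.~V\'azquez-Ch\'avez, A.~Cruz-Osorio and N.~Ortiz, \emph{Testing black hole space-times with the S2 star orbit: a Bayesian comparison}, arXiv:2602.04980.
\bibitem{B26} P.~Bambhaniya et al., \emph{Testing the spacetime geometry of Sgr A* with the relativistic orbit of S2 star}, arXiv:2602.18994.
\bibitem{Harada} T.~Harada, T.~Igata, H.~Saida and Y.~Takamori, \emph{General formulae for the periapsis shift of a quasi-circular orbit in static spherically symmetric spacetimes and the active gravitational mass density}, arXiv:2210.07516.
\bibitem{Igata} T.~Igata, T.~Harada, H.~Saida and Y.~Takamori, \emph{Periapsis shifts in dark matter distribution around a black hole}, arXiv:2202.00202.
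\bibitem{RE} G.~F.~Rubilar and A.~Eckart, Astron.\ Astrophys.\ \textbf{374}, 95 (2001).
\bibitem{WJ} Q.~Wang and J.~Jia, \emph{Periapsis shift in spherically symmetric spacetimes and effect of electric interaction}, arXiv:2312.15452.
\bibitem{Hod} S.~Hod, Phys.\ Lett.\ B \textbf{727}, 345 (2013).
\bibitem{YL} R.-Q.~Yang and H.~L\"u, Eur.\ Phys.\ J.\ C \textbf{80}, 949 (2020).
\bibitem{Walia} R.~Kumar Walia, B.~Georgiev and C.-k.~Chan, \emph{Universal bounds on black hole observables imposed by energy conditions}, arXiv:2607.11840.
\bibitem{Letelier} P.~S.~Letelier, Phys.\ Rev.\ D \textbf{20}, 1294 (1979).
\bibitem{Lag} \emph{Linear stability of Lagrangian solutions in the planar weak force three-body problem via index theory}, arXiv:2612.24429.
\bibitem{Castelli} R.~Castelli, \emph{The monotonicity of the apsidal angle in power-law potential systems}, arXiv:1509.08662.
\bibitem{Rojas} D.~Rojas, \emph{The monotonicity of the apsidal angle using the theory of potential oscillators}, arXiv:1710.08133.
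\bibitem{TT} J.~Touma and S.~Tremaine, Mon.\ Not.\ R.\ Astron.\ Soc.\ \textbf{292}, 905 (1997).
\end{thebibliography}

\end{document}
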